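# Selection of trajectories by small surface tension in Hele-Shaw finger competition: an analytical study

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how an arbitrarily small surface tension $B$ acts on competing Saffman-Taylor fingers that grow from an infinitesimal disturbance of the planar interface. We prove that the harmonic moments of the interface obey the Harry Dym equation with an error $O(B)$, however long the linear stage lasts, up to an amplitude independent of $B$. For every small $B>0$ the exact two-finger family then collapses onto two mirror trajectories, with a separatrix at an explicit angle. As $B\to0$ the early parts of these trajectories converge to explicit zero surface tension solutions. We prove that the latter are smooth for all time and tend to a finger of width exactly $1/2$. For an explicit open set of smooth two-finger solutions, surface tension thereby moves the interface onto a trajectory won by the opposite finger. This set contains the one found numerically, at fixed initial amplitude, in [E. Pauné, M. Siegel, and J. Casademunt, Phys. Rev. E **66**, 046205 (2002)]. We also identify the $B\to0$ limit of the two-finger phase space near the planar interface: it is a two-soliton family.

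## I. INTRODUCTION

When air drives a viscous liquid along a Hele-Shaw channel, the flat front breaks into fingers, which compete until one is left [1]. Without surface tension this process has many explicit solutions [2,3], but they are an uncertain guide to the physical problem. Surface tension selects the steady finger of width $1/2$ out of a continuum [4,5]. It can also alter a smooth unsteady solution in order-one time, through the daughter singularities discovered by Tanveer [6–8]. In the stable configuration, by contrast, the limit $B\to0$ is known to be regular [9].

Pauné, Siegel and Casademunt [10] examined a family of exact two-finger solutions, with parameters $\lambda$ and $\epsilon$, whose trajectories are labeled by an angle $\theta$. They computed with $\lambda=1/2$, $\epsilon=0.1$ and initial amplitude $1/20$, and found an interval of angles in which small surface tension changes the winning finger. We know of no proof of such a reversal, and of no formula for the separatrix at $B>0$.

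Their work was motivated by the dynamical solvability scenario of Refs. [11,12]. There one starts the two-finger family infinitesimally close to the planar interface, evolves it with $B>0$, and lets $B\to0$ afterwards. The resulting surface in phase space should consist of the physically selected trajectories. It was described qualitatively but not determined.

In this paper we take the limits in that order and prove the following.

1. The separatrix lies at $\theta=-\arctan[\epsilon/(1-\lambda)]$ for every small $B>0$. All angles on one side of it give the same trajectory.
2. Near the planar interface the limiting surface is the two-soliton family of the Harry Dym equation, whatever $\lambda$ and $\epsilon$ are.
3. The trajectory selected for generic data is a $B=0$ solution that never forms a cusp and tends to the finger of width $1/2$.
4. For $\lambda=1/2$ and $0<\epsilon<(\sqrt2-1)/2$ there is an interval of angles, independent of $B$, in which the original and the selected trajectories have opposite winners.

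The mechanism is a slow drift during the linear stage, and is distinct from daughter singularity impact. Our estimates are uniform in $B$ up to a fixed amplitude of the interface. Section V states what this leaves open.

Several of the tools are borrowed. The moments are Richardson's [13]. The link between capillary Hele-Shaw flow and the Harry Dym equation goes back to Kadanoff, Constantin, Howison and Tanveer [6,14]. Weighted Fourier norms were used for nearly circular drops by Constantin and Pugh [15], and the soliton formula is Hirota's [16].

Section II introduces the two-finger family and finds its winner at $B=0$. Section III derives and justifies the reduction to the Harry Dym equation. Section IV determines the selected trajectories and proves the reversal. Section V contains the conclusions.

## II. ZERO SURFACE TENSION

We scale the channel to $|y|\le\pi$ and the velocity at infinity to one, so that our $B$ is the $\tilde B$ of Ref. [10]. Interfaces are even and $2\pi$-periodic in $y$. The potential $\varphi$ is harmonic in the liquid, with $\varphi=x+O(1)$ as $x\to\infty$. On the interface

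$$\varphi=B\kappa,\qquad V=\partial_n\varphi, \tag{1}$$

where $V$ is the normal velocity. We write $z=x+iy$ and treat the unit normal $n$, which points into the liquid, as a complex number. If $\ell$ is arclength, then $dz=in\,d\ell$ and $dn=\kappa\,dz$. For $B>0$ the problem is parabolic and locally well posed [17].

Let $z(w,t)$ map the unit disk onto the liquid, with $z+\ln w$ analytic and real for real $w$. The point $w=1$ corresponds to the center of the channel and $w=-1$ to the walls. For $B=0$ the normal velocity is $1/|z_w|$, and

$$z_t=-wz_w\Lambda, \tag{2}$$

where $\Lambda$ is analytic in the disk, real at $w=0$, and has real part $|z_w|^{-2}$ on the circle.

We use two standard consequences of Eq. (2).

* The preimage of a fixed point of the liquid obeys $\dot w=w\Lambda$, so its modulus increases. Running this flow backward writes a later map as an earlier one composed with an injection. Hence univalence cannot be lost while $z_w\neq0$ on the closed disk.
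* Suppose $wz_w$ and its reciprocal are analytic and bounded in a disk of radius greater than one. Then a unique analytic solution continues for a time that depends only on that radius and those bounds. This is the Cauchy-Kovalevskaya theorem of Ref. [18], written there for the radial cell. Its proof applies to $v=-wz_w$, which obeys $v_t=-w(v\Lambda)_w$.

The two-finger family of Refs. [10,12] is

$$z=-\ln w+d+\mu\ln(1-aw)+\bar\mu\ln(1-\bar aw),\qquad \mu=1-\lambda+i\epsilon=|\mu|e^{i\gamma}, \tag{3}$$

with $0<\lambda<1$ and $\epsilon\ge0$. For $B=0$ this form is preserved, $a$ and $d$ depend on time, and $z(\bar a,t)$ is constant [2,3]. We take

$$a(0)=i\alpha e^{i\theta},\qquad 0<\alpha\ll1,\qquad |\theta|\le\pi/2 .$$

We say that a solution *tends to the central half-width finger* if

$$z(w,t)-d(t)\to-\ln w+\ln(1+w)\qquad(t\to\infty) \tag{4}$$

locally uniformly on the closed disk with $w=-1$ removed. The limiting shape is $x=\ln(2\cos y)$. The side finger is its image under $y\to y+\pi$.

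For $\lambda=1/2$ we have

$$-wz_w=\frac{1-2\,\mathrm{Re}(\bar\mu a)\,w}{(1-aw)(1-\bar aw)},$$

and the imaginary part of $z(\bar a,t)$ is the conserved quantity

$$I(a)=\arg a-\tfrac12\arg(1-a^2)+\epsilon\ln\frac{1-|a|^2}{|1-a^2|}.$$

Cusps occur on the chord $2\,\mathrm{Re}(\bar\mu a)=1$, which joins $1$ to $e^{2i\gamma}$. Let $I_+$ be the supremum of $I$ on this chord, and put $\theta_+=I_+-\pi/2$.

**Proposition 1.** *Let $\lambda=1/2$ and $0<\gamma<\pi/8$, that is, $0<\epsilon<(\sqrt2-1)/2$. Then $\theta_+\le\gamma-\pi/4<-\gamma$. If $\theta_+<\theta<\pi/2$ and $\alpha$ is small, the $B=0$ solution is smooth for all time and tends to the central half-width finger.*

*Proof.* On the chord we have $0<\arg a<2\gamma$ and $-\arg(1-a^2)\le\pi/2-\arg a$, and the logarithm in $I$ is negative. Hence $I_+\le\pi/4+\gamma$.

Near $a=1$ write $a=1-\eta e^{-i\chi}$, with $0<\chi\le\pi/2-\gamma$. The largest value of $\chi$ corresponds to the chord. As $\eta\to0$,

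$$I\to\epsilon\ln\cos\chi+\chi/2 \tag{5}$$

uniformly. The right side increases with $\chi$ on this range, so it is at most $I_+$, and $I_+>0$.

Initially $I=\pi/2+\theta+O(\alpha^2)$, which lies in $(I_+,\pi)$. Thus $a$ can reach neither the chord nor the real axis, where $I$ is $0$ or $\pi$. In the region between them $|2\,\mathrm{Re}(\bar\mu a)|<1$, so $z_w\ne0$ on the closed disk.

The modulus $|a|$ increases. If it stayed away from $1$, the solution would continue forever, with $d$ bounded and the tip speed bounded below. This is impossible, so $|a|\to1$. Conservation of $I$ then forces $a^2\to1$, and Eq. (5) excludes $a\to1$. Therefore $a\to-1$, which gives the limit (4).

Finally, conservation of $\mathrm{Re}\,z(\bar a,t)$ gives $d\to\infty$, while the tip speed $1/|z_w(1,t)|$ tends to $2$. The lifespan is therefore infinite. ∎

## III. ASYMPTOTIC THEORY

### A. Evolution of the moments

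We use the moving coordinate $Z=X+iy=z-t$, with the origin chosen so that $\oint X\,dy=0$. Integrals run over one period of the interface. Define the real moments

$$P_k=\frac{k}{\pi i}\oint Xe^{-kZ}\,dZ\qquad(k\ge1),$$

and set

$$P(Z)=\sum_{k\ge1}P_ke^{kZ},\qquad G(Z)=\sum_{k\ge1}\frac{P_k}{k}e^{kZ},\qquad |P|=\sum_{k\ge1}|P_k|e^{2k}.$$

The definition and the zero mean say that $\oint(2X-G)e^{-kZ}dZ=0$ for all $k\ge0$. Equivalently,

$$H=2X-G\ \text{ extends analytically into the liquid and vanishes at } x=+\infty. \tag{6}$$

The moments are coordinates near the planar interface, in the following sense.

**Lemma 1.** *Every real $P$ with $|P|$ small belongs to exactly one interface $Z=-\ln w+\sum_{j\ge0}f_jw^j$ with $\sum|f_j|\le1/4$. The map $P\mapsto f$ is analytic and Lipschitz into the norm $\sum|f_j|e^{3j/2}$. On the interface*

$$n=(1-P-Q)^{-1/2},\qquad Q=Q[P]=\sum_{k\ge1}Q_{-k}e^{-kZ},$$

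*where $Q[0]=0$ and*

$$\sum_{k\ge1}\big|Q_{-k}[P]-Q_{-k}[\tilde P]\big|\,e^{k/2}\le C|P-\tilde P| . \tag{7}$$

*Proof.* Write $f(w)=\sum f_jw^j$. On the circle $2X=f(w)+f(1/w)$, so (6) is equivalent to

$$f(1/w)+f_0=\Pi\sum_{k\ge1}\frac{P_k}{k}\,w^{-k}e^{kf(w)},$$

where $\Pi$ keeps the nonpositive powers of $w$.

On the ball $\sum|f_j|\le1/4$, the size and the Lipschitz constant of the right side are at most $\sum|P_k|e^{k/4}$. It is therefore a contraction. The $k$th term contains only powers $w^{-j}$ with $j\le k$, so $\sum|f_j|e^{3j/2}\le|P|$. The same argument applies to complex $P$ and gives holomorphic dependence.

For small $|P|$ the map $Z(w)$ is univalent in $|w|<e^{5/4}$, and its image covers $\mathrm{Re}\,Z\ge-1$. There $H$ is analytic and bounded by $C|P|$. Cauchy's estimates in $Z$ and in $P$ give (7) for $Q=H_Z$.

On the interface $\bar Z=-Z+G+H$. Differentiating, and using $d\bar Z/dZ=-n^{-2}$, gives the formula for $n$. ∎

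Let $[\,\cdot\,]_k$ denote the coefficient of $e^{kZ}$. For the interfaces of Lemma 1, Eq. (1) is equivalent to

$$\dot P_k=\omega_kP_k-Bk^3\big[R(P+Q[P])\big]_k, \tag{8}$$

where

$$\omega_k=k-Bk^3,\qquad R(v)=2(1-v)^{-1/2}-2-v=\tfrac34v^2+\tfrac58v^3+\cdots .$$

To see this, note that for any moving interface

$$\frac{d}{dt}\Big(\frac{e^{-kt}P_k}{k}\Big)=\frac1\pi\oint Ve^{-kz}\,d\ell .$$

On the other hand, Green's identity and $\varphi=B\kappa$ give

$$\oint(\partial_n\varphi)e^{-kz}d\ell=ikB\oint\kappa e^{-kz}dz=ik^2B\oint ne^{-kz}dz .$$

With Lemma 1, $V=\partial_n\varphi$ now yields (8). Conversely, (8) and the zero mean make the real function $V-\partial_n\varphi$ orthogonal to $e^{-kz}$ for all $k\ge0$. It then vanishes, because harmonic polynomials are dense in the continuous functions on a Jordan curve.

For $B=0$, Eq. (8) reduces to Richardson's law $P_k\propto e^{kt}$.

### B. The Harry Dym equation and its solitons

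Dropping $Q$ from (8) leaves

$$\dot U_k=\omega_kU_k-Bk^3[R(U)]_k . \tag{9}$$

This system is triangular, since $[R(U)]_k$ involves only $U_1,\dots,U_{k-1}$. In the laboratory coordinate $z$ and the slow time $s=Bt$, it is the Harry Dym equation for $r=(1-U)^{-1/2}$:

$$r_s=-r^3r_{zzz}.$$

For $b\in\mathbb R^N$ put

$$\tau_\pm=\sum_{J\subset\{1,\dots,N\}}\ \prod_{j\in J}\big(\pm b_je^{j\sigma}\big)\prod_{\substack{j,k\in J\\ j<k}}\Big(\frac{j-k}{j+k}\Big)^2 .$$

Define a function $Y(b)$ of $Z$ parametrically by

$$r=\Big(\frac{\tau_+}{\tau_-}\Big)^2,\qquad Z=\sigma+\int_{-\infty}^{\sigma}(r-1)\,d\sigma,\qquad Y=1-r^{-2}. \tag{10}$$

It is analytic in $(b,e^Z)$ near the origin. If $b_j$ is given degree $j$, the coefficient $Y_k$ is a homogeneous polynomial of degree $k$. For $k\le N$ it equals $8b_k$ plus a polynomial in $b_1,\dots,b_{k-1}$. Thus $Y_1,\dots,Y_N$ determine $b$.

Hirota's theorem [16] states that, when $b_k\propto e^{-k^3s}$, the function $\vartheta=\ln r$ satisfies

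$$\vartheta_s+\vartheta_{\sigma\sigma\sigma}-\tfrac12\vartheta_\sigma^3=0.$$

His amplitudes are imaginary, but the identity is algebraic in $b$ and so holds for real $b$ as well.

The passage to the Harry Dym equation is also known [19]. With $z$ in place of $Z$ in (10), we get $z_s=-r(\vartheta_{\sigma\sigma}-\vartheta_\sigma^2/2)$ at fixed $\sigma$. At fixed $z$, therefore,

$$\vartheta_s=-\vartheta_{\sigma\sigma\sigma}+\vartheta_\sigma\vartheta_{\sigma\sigma}=-r^2r_{zzz}.$$

Returning to the moving frame multiplies $b_k$ by $e^{kt}$. Hence $Y(be^{\omega t})$ solves (9), where $(be^{\omega t})_k=b_ke^{\omega_kt}$.

For $B=0$, Eqs. (8) and (9) coincide. The functions (10) therefore define an $N$-parameter family of exact zero surface tension solutions, which we call $\mathcal M_N(0)$.

### C. Estimates uniform in surface tension and time

**Theorem 1.** *Fix $N\ge1$. Let $0<B\le1/(6N^3)$ and $c=1-BN^2$. The following holds for all sufficiently small $\delta$ and all $b$ with $\max|b_k|\le\delta$. The threshold for $\delta$ and the constant $C$ depend only on $N$.*

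*(i) There is a solution $P^B_b(t)$ of the full problem on $-\infty<t\le0$, analytic in $b$, such that*

$$|P^B_b(t)-Y(be^{\omega t})|\le CB\delta^2e^{2t}.$$

*(ii) Let $T>0$. Suppose that data $P^{\rm in}$, given at $t=-T$, have the same first $N$ moments as $Y(be^{-\omega T})$, and that*

$$\sum_k|P^{\rm in}_k|\,e^{k(3+cT)}\le\delta .$$

*Then the solution $P$ of the full problem exists on $[-T,0]$. If $U$ solves (9) with the same data, then on this interval*

$$|P(t)-U(t)|\le CB,\qquad |P(t)-P^B_b(t)|\le Ce^{-3BT}.$$

*Proof.* For series $u=\sum_{k\in\mathbb Z}u_k(t)e^{kZ}$ with continuous coefficients, define

$$\|u\|_\nu=\sum_k\ \sup_{-T\le t\le0}e^{-\nu t}e^{k(3-ct)}|u_k(t)|,$$

where $T=\infty$ is allowed. These norms increase with $\nu$, and $\|uv\|_{\nu+\nu'}\le\|u\|_\nu\|v\|_{\nu'}$.

Define the operator

$$(Ku)_k(t)=-Bk^3\int_{-T}^te^{\omega_k(t-t')}u_k(t')\,dt'\qquad(k\ge1),$$

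with $(Ku)_k=0$ for $k\le0$. It multiplies the $k$th term of $\|u\|_\nu$ by at most

$$\frac{Bk^3}{\nu+Bk(k^2-N^2)}, \tag{11}$$

provided the denominator is positive. We need two cases.

* If $\nu\ge1$, the factor (11) is at most $N+1$, and also at most $2Bk^3$, for every $k$.
* If $-3B\le\nu\le0$ and $k>N$, it is at most $2(N+1)$, because $k(k^2-N^2)\ge6$.

Next we bound $Q$. For a series with only positive $k$ we have $|P(t)|\le e^{(c+\nu)t}\|P\|_\nu$. The weight attached to $Q_{-k}$ is at most $e^{-3k}e^{ct}$. Since $2c>3/2$, Eq. (7) gives

$$\|Q[P]-Q[\tilde P]\|_{\nu+3/2}\le C\|P-\tilde P\|_\nu . \tag{12}$$

This gain in $\nu$ is the reason the effect of $Q$ does not accumulate during a long linear stage.

Write $R(u+h)-R(u)=hA(u,h)$, where $A$ is a convergent power series with no constant term. Abbreviate $Y(be^{\omega t})$ to $Y$. For $k\le N$ we have $\omega_k\ge kc$, so homogeneity gives $\|Y\|_0\le C\delta$.

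*Step 1: the reduced equation.* By triangularity, $E=U-Y$ contains only modes $k>N$. It satisfies

$$E=E^{\rm free}+K[E\,A(Y,E)],\qquad E^{\rm free}_k=E_k(-T)\,e^{\omega_k(t+T)} .$$

For these modes $\omega_k-kc\le-6B$. Hence $\|E^{\rm free}\|_0\le C\delta$ and $\|E^{\rm free}\|_{-3B}\le C\delta e^{-3BT}$.

By (11), the equation is a contraction on a ball of radius $O(\delta)$ in $\|\cdot\|_0$. Taking its norm with $\nu=-3B$ and absorbing the nonlinear term, we obtain

$$\|U\|_0\le C\delta,\qquad \|E\|_{-3B}\le C\delta e^{-3BT}. \tag{13}$$

*Step 2: the full equation.* Put $P=U+D$. Then (8) becomes

$$D=K[h\,A(U,h)],\qquad h=D+Q[U+D]. \tag{14}$$

On the ball $\|D\|_{3/2}\le\delta$, Eq. (12) gives $\|h\|_{3/2}\le C\delta$. The right side of (14) then has size $O(\delta^2)$ and Lipschitz constant $O(\delta)$. So there is a unique fixed point in this ball.

Using the bound $2Bk^3$ for (11), and the boundedness of $k^3e^{-k}$, we find

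$$|D(t)|\le CB\delta^2e^{2t}.$$

The same spare factor $e^{-k}$ makes $P$ continuously differentiable in time in the norm $|\cdot|$. By Sec. III A it is a classical solution.

This proves the first estimate in (ii). Taking $T=\infty$ and $U=Y$ proves (i); analyticity follows by allowing complex $b$. We denote this last fixed point by $D^\infty$, and the corresponding $h$ by $h^\infty$.

*Step 3: comparison.* On $[-T,0]$,

$$D-D^\infty=K\big[hA(U,h)-h^\infty A(Y,h^\infty)\big]-D^{\rm free},$$

where $D^{\rm free}_k=D^\infty_k(-T)e^{\omega_k(t+T)}$. Since $\omega_k-kc\le1$, we have $\|D^{\rm free}\|_1\le\delta e^{-T/2}$.

Equation (12) with $\nu=-1/2$ gives

$$\|h-h^\infty\|_1\le C\big(\|D-D^\infty\|_1+\|E\|_{-1/2}\big).$$

Together with $\|h^\infty\|_{3/2}\le C\delta$ and the product inequality, this yields

$$\|D-D^\infty\|_1\le C\delta\big(\|D-D^\infty\|_1+\|E\|_{-1/2}\big)+\delta e^{-T/2}.$$

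Because $3B\le1/2$, Eq. (13) now gives $\|D-D^\infty\|_1\le Ce^{-3BT}$. The second estimate in (ii) follows from $P-P^B_b=E+D-D^\infty$. ∎

Uniqueness of the fixed point has three further consequences.

* We have $P^B_b(t+t_0)=P^B_{be^{\omega t_0}}(t)$ for $t_0\le0$. The first $N$ moments of $P_b^B(0)$ are $8b+O(|b|^2)$, so these solutions fill a local invariant manifold $\mathcal M_N(B)$. It lies within $O(B)$ of $\mathcal M_N(0)$.
* The shift $y\to y+\pi$ acts on this manifold by $b_k\to(-1)^kb_k$.
* Near the planar interface, $\mathcal M_1(B)$ is the curve $b_2=0$ in $\mathcal M_2(B)$.

The manifold $\mathcal M_1(B)$ consists of the planar interface and two mirror trajectories. We call them $\Gamma_B^+$ (for $b_1>0$) and $\Gamma_B^-$ (for $b_1<0$). At small amplitude each has a single crest, at the center for $\Gamma_B^+$ and at the walls for $\Gamma_B^-$.

## IV. SELECTED TRAJECTORIES

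### A. The one-soliton trajectory

Take $N=1$ and $B=0$, choose the origin of time so that $b_1=e^{t-2}$, and put $u=\sqrt r$. Then Eq. (10) gives $G(Z,t)=g(z)$, where

$$z=2u+\ln\frac{u-1}{u+1},\qquad g=2\Big(u-\frac1u\Big),\qquad g'(z)=1-u^{-4}. \tag{15}$$

The first moments satisfy

$$P_2=-P_1^2,\qquad P_3=\tfrac{63}{64}P_1^3 . \tag{16}$$

For comparison, the logarithmic single-finger solutions have $G=2(1-\lambda)\ln(1+\mathrm{const}\cdot e^Z)$. They satisfy the first relation only if $\lambda=1/2$, and in that case $P_3=P_1^3$. So $\Gamma_0^+$ is not one of them, and its long-time behavior has to be found separately.

**Theorem 2.** *The zero surface tension solution $\Gamma_0^+$ is analytic for all time and tends to the central half-width finger. Its mirror image $\Gamma_0^-$ tends to the side half-width finger.*

As in Sakai's theory of quadrature domains [20], the proof rests on the positivity of the measure that generates the moments.

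*Proof. Step 1: the function $g$.* In the variable $v=u^2$ we have $dz/dv=\sqrt v/(v-1)$. This is a Schwarz-Christoffel map. It sends the first quadrant of the $u$ plane onto the half-plane $y>0$ with the quadrant $\{x\le0,\ y\ge\pi\}$ removed. The interval $u>1$ goes to $y=0$, and $0<u<1$ goes to $y=\pi$, $x<0$.

By reflection, $g$ is periodic and analytic except on the wall segment $L=\{y=\pi,\ x\ge0\}$. As $L$ is approached from below,

$$\mathrm{Im}\,g=m(x)=2(1+|u|^{-2})\,\mathrm{Im}\,u>0 .$$

Near the end of $L$ we have $z-i\pi\sim-2u^3/3$, so $m\sim\mathrm{const}\cdot x^{-1/3}$. As $x\to\infty$ we have $g-z\to0$, so $m\to\pi$. In particular $m_0=\inf m>0$.

We use the following form of Cauchy's formula. Let $f$ be analytic off the cut $(-\infty,-1/\xi_0]$ and real on the rest of the real axis. Suppose that $f(0)=0$, that $f$ grows at most logarithmically, and that its endpoint singularity is an integrable power. Then

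$$f(w)=\frac1\pi\int_0^{\xi_0}\mathrm{Im}\,f(-1/\xi+i0)\,\frac{w\,d\xi}{1+\xi w}. \tag{17}$$

Apply this to $g$ as a function of $e^z$, and differentiate at $z=0$. Since $u$ is real there, Eq. (15) gives

$$\frac1\pi\int_0^\infty m(x)\frac{e^{-x}\,dx}{(1+e^{-x})^2}=g'(0)<1 . \tag{18}$$

*Step 2: the conformal map.* Consider the maximal time interval on which the solution is analytic and $L$ lies in the liquid. Write $z=-\ln w+d+f(w)$, now with $f(0)=0$.

Along the wall, $x(\xi)=\mathrm{Re}\,z(-\xi)$ decreases from $+\infty$ and vanishes at some $\xi_0(t)<1$. The number $\xi_0$ increases with time, because $-\xi_0$ is the preimage of a fixed point.

Conservation of the moments keeps (6) valid with $G=g$. Hence, for $|w|>1$, $f(w)$ equals $g(z(1/w))$ plus a bounded analytic function that is real on the real axis. Formula (17) then gives

$$f(w)=\int\frac{w\,d\rho(\xi)}{1+\xi w},\qquad -wz_w=1-\int\frac{w\,d\rho(\xi)}{(1+\xi w)^2}, \tag{19}$$

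with the positive measure $d\rho=m(x(\xi))\,d\xi/\pi$ on $(0,\xi_0)$.

*Step 3: absence of cusps.* Setting $w=-\xi$ in (19), we get

$$-\xi x'(\xi)=1+\int\frac{\xi\,d\rho(\xi')}{(1-\xi\xi')^2}\ge1 . \tag{20}$$

Thus $\xi\le e^{-x}$ and $|d\xi|\le\xi\,|dx|$. The function $\xi/(1+\xi)^2$ increases on $(0,1)$, so (18) implies

$$\int\frac{d\rho}{(1+\xi)^2}\le g'(0)<1 . \tag{21}$$

For real $w\in[-1,1]$ it follows that $-wz_w\ge1-g'(0)>0$. For nonreal $w$ in the closed disk,

$$\mathrm{Im}\frac{w}{(1+\xi w)^2}=\frac{(1-\xi^2|w|^2)\,\mathrm{Im}\,w}{|1+\xi w|^4}$$

has the same sign for all $\xi$, so again $z_w\ne0$.

This argument applies to every nonnegative measure on $[0,\xi_*]$ that satisfies (21), for any fixed $\xi_*<1$. Such measures form a weakly compact set. Therefore, while $\xi_0\le\xi_*$, both $wz_w$ and its reciprocal are uniformly bounded in a disk of radius greater than one, and the solution continues.

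*Step 4: the limit.* The condition $x(\xi_0)=0$ reads

$$d=\ln\xi_0+\int\frac{\xi_0\,d\rho}{1-\xi_0\xi}\ \ge\ \ln\xi_0-\frac{m_0}{\pi}\ln(1-\xi_0^2).$$

By (21) the mass of $\rho$ is less than $4$. If $\xi_0$ stayed away from $1$, the solution would exist forever, with $d$ bounded and the tip speed bounded below. This is impossible. So $\xi_0\to1$ at the end of the maximal interval, and $d\to\infty$.

Now $x(\xi)\ge d-4/(1-\xi)$. Hence the density of $\rho$ tends to $1$, uniformly on $(0,\xi_*]$ for each $\xi_*<1$. Where $x\ge1$ the density is bounded.

Where $0<x<1$, the variable $\xi$ tends to $1$ uniformly, and (20) gives

$$|x'(\xi)|\ge\frac{m_0\,\xi_0}{\pi(1-\xi\xi_0)}\to\infty .$$

The mass of this part is $\pi^{-1}\int_0^1m\,dx/|x'|$, which therefore tends to zero.

Thus $\rho$ converges in total variation to Lebesgue measure on $(0,1)$, and $f\to\ln(1+w)$. The tip moves to infinity with a speed tending to $2$, so the maximal interval is infinite. ∎

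The trajectory $b_1=0$, $b_2>0$ of $\mathcal M_2(0)$ is the same solution at half scale. It is also smooth for all time, and it tends to the double finger of total width $1/2$.

### B. Nearly planar initial conditions

Consider initial interfaces

$$z=-\ln w+d+F(\alpha w),\qquad F(\zeta)=\sum_{k\ge1}F_k\zeta^k,$$

where $F$ is analytic in the unit disk and has real coefficients. The family (3) has this form, with

$$F_1=2|\mu|\sin(\theta+\gamma),\qquad F_2=|\mu|\cos(2\theta+\gamma). \tag{22}$$

Below, convergence of trajectories means uniform convergence in $|\cdot|$, after a shift of time, up to a fixed nonzero amplitude. By Lemma 1 this controls the interface and all its derivatives.

**Theorem 3.** *(i) Let $F_1\ne0$, let $\pm$ be its sign, and let $0<B\le1/6$. For small $\alpha$, the solution stays within $C\alpha^{3B}$ of $\Gamma_B^\pm$, and within $C(\alpha^{3B}+B)$ of $\Gamma_0^\pm$, until it reaches a fixed amplitude. That amplitude, the threshold for $\alpha$ and the constant $C$ depend only on $F$.*

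*(ii) Consider the family (3) with $0<B\le1/48$. Let $\alpha\to0$, allowing $\theta$ to depend on $\alpha$. The limiting trajectories are exactly $\Gamma_B^\pm$ and the trajectories of $\mathcal M_2(B)$ with $b_2>0$. For fixed $\theta$, the limit is $\Gamma_B^+$ if $\theta>\theta_{\rm sep}$ and $\Gamma_B^-$ if $\theta<\theta_{\rm sep}$, where*

$$\theta_{\rm sep}=-\gamma=-\arctan\frac{\epsilon}{1-\lambda}. \tag{23}$$

*At $\theta=\theta_{\rm sep}$ the limit has two identical fingers.*

*Proof.* We first compute the initial moments. The zero mean gives $Z=-\ln w+f_0+F(\alpha w)$ with $f_0=O(\alpha^2)$. Of the terms in $2X$, only $F(\alpha/w)$ contributes to $P_k$, so

$$P_k^{\rm in}=\frac{k}{2\pi i}\oint F(\alpha/w)\,w^{k}e^{-k[f_0+F(\alpha w)]}\,[1-\alpha wF'(\alpha w)]\,\frac{dw}{w},$$

with the circle traversed counterclockwise. Shrinking it to $|w|=2\alpha$ gives

$$|P_k^{\rm in}|\le C(4\alpha)^k\ \text{ for all }k,\qquad P_k^{\rm in}=k\alpha^k\,[F_k+O(\alpha^2)]\ \text{ for each fixed }k. \tag{24}$$

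For the family (3) these estimates are uniform in $\theta$.

(i) Take $N=1$ and a small constant $\eta$, and define $T$ by $|P_1^{\rm in}|e^{(1-B)T}=8\eta$. Then $b_1=\pm\eta$ and $\alpha e^{cT}\le C\eta$. By (24), Theorem 1(ii) applies once $\eta$ is small enough in terms of $F$.

Since $e^{-3BT}\le C\alpha^{3B}$, the first estimate follows. The second follows from Theorem 1(i).

(ii) Take $N=2$ and define $T$ by $\alpha e^{(1-4B)T}=\eta$. Write $\theta=-\gamma+\beta e^{-3BT}$. If $\beta$ converges as $\alpha\to0$, then (22) and (24) give

$$b_1\to\tfrac14\eta|\mu|\beta,\qquad b_2\to\tfrac14\eta^2(1-\lambda).$$

For small $\eta$, Theorem 1 shows that the solution converges to the corresponding $P^B_b$. Every small $b$ with $b_2>0$ is obtained by a choice of $\eta$ and $\beta$. The value $\beta=0$ gives $b_1=0$, a solution invariant under $y\to y+\pi$.

If $|b_1|$ would exceed $\delta$, shorten $T$ until $|b_1|=\delta$. This only improves the other hypotheses of Theorem 1. When $\beta$ converges, the shortening is bounded, and the limit again has $b_2>0$. When $\beta\to\pm\infty$, the shortening is unbounded although $T$ still tends to infinity. Then $b_2\to0$ and the limit is $\Gamma_B^\pm$. Every sequence has a subsequence of one of these types. ∎

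Near the planar interface, the surface proposed in Refs. [11,12] is thus the half $b_2\ge0$ of $\mathcal M_2(B)$. Its limit as $B\to0$ is given by Eq. (10) with

$$\tau_\pm=1\pm b_1e^{\sigma}\pm b_2e^{2\sigma}+\tfrac19\,b_1b_2\,e^{3\sigma}. \tag{25}$$

Neither $\lambda$ nor $\epsilon$ appears in this formula.

### C. Solutions with $\epsilon=0$

Without surface tension, an interval of angles around $\theta=0$ ends on a continuum of steady two-finger states, and neither finger is eliminated [10,11]. By Theorem 3, every fixed $\theta\ne0$ is instead sent to $\Gamma_B^\pm$. By Theorem 2, the limiting trajectory ends in one finger of width $1/2$, whatever the initial value of $\lambda$. Among fixed angles, only $\theta=0$ leads to the double finger.

It was argued in Ref. [12] that the limiting surface shares two entire trajectories with the family (3) at $\lambda=1/2$: those leading to the single finger and to the double finger. Theorem 2 confirms their end points. Equation (16) shows that the trajectories themselves are slightly different.

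### D. Solutions with $\epsilon\ne0$

Proposition 1 and Theorems 2 and 3 combine to give the reversal.

**Corollary.** *Let $\lambda=1/2$ and $0<\epsilon<(\sqrt2-1)/2$. Let $\theta$ lie in the interval*

$$\theta_+<\theta<-\arctan2\epsilon, \tag{26}$$

*whose length is at least $\pi/4-2\arctan2\epsilon>0$.*

*(a) For $B=0$ and small $\alpha$, the solution is smooth for all time and tends to the central half-width finger.*

*(b) For every $0<B\le1/6$, the solution converges to $\Gamma_B^-$ as $\alpha\to0$. This is the same limit as for $\theta=-\pi/2$, the initial condition with a side finger only.*

*(c) If $B\to0$ and $B\ln(1/\alpha)\to\infty$, the solution converges to the early part of $\Gamma_0^-$. This zero surface tension trajectory is smooth for all time and tends to the side half-width finger.*

Both trajectories in (a) and (c) have the width required by steady selection theory, yet their winners are opposite.

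Part (b) also reduces the outcome at fixed $B$ to a question about one trajectory. Suppose that the steady side finger has an open basin of attraction which contains the single-crest trajectory $\Gamma_B^-$. Then every $\theta<\theta_{\rm sep}$ leads to that finger for small $\alpha$, and by symmetry every $\theta>\theta_{\rm sep}$ leads to the central one. This supposition agrees with the simulations of Ref. [10], but we do not prove it.

To compare with Ref. [10], we read its angles as measured from the configuration of equal fingers, with the names of the two fingers interchanged. As a check, consider the end $a=1$ of the cusp chord for $\epsilon=0.1$. There Eq. (5) gives

$$I-\pi/2=\epsilon\ln\sin\gamma-\gamma/2-\pi/4\approx-1.047,$$

while the lower edge of the cusp band reported in Ref. [10] is $-1.048$.

At $\alpha=1/20$, Ref. [10] finds $\theta_+\approx-0.958$ and a reversal for $\theta_+<\theta<-0.484$. The interval (26) contains this one and extends to $-\arctan0.2\approx-0.197$.

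## V. SUMMARY AND CONCLUDING REMARKS

Without surface tension the moment $P_k$ grows exactly as $e^{kt}$. The ratios $P_k/P_1^k$ then survive an arbitrarily long linear stage, and they fix both the width and the winner. With surface tension these ratios drift according to the Harry Dym equation and, for generic data, relax to their one-soliton values.

We have proved this with errors that are uniform in $B$ and in the duration of the linear stage. The results are the separatrix (23), the limiting phase space (25), and the transfer of the interval (26) to a trajectory with the opposite winner. The width $1/2$ arises along the way from the limit $m\to\pi$ for the soliton, with no use of exponentially small terms or of the steady problem.

Three questions remain open.

1. **Fixed initial amplitude.** By Theorem 1(ii), the drift lasts for a slow time of about $B\ln(1/\alpha)$. It is absent when $B\to0$ at fixed $\alpha$, which is the limit explored numerically in Ref. [10] and attributed there to daughter singularities. Our theorems do not establish the reversal in that limit. The difference between $-0.484$ and $-0.197$ suggests that the two limits do not commute.
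2. **Late times at positive surface tension.** Convergence of $\Gamma_B^\pm$ to $\Gamma_0^\pm$ is proved only up to a fixed amplitude. We have not shown that the limits $B\to0$ and $t\to\infty$ can be exchanged.
3. **Unequal two-soliton fingers.** We have not determined the long-time behavior of the solutions (25) with $b_1b_2\neq0$.

## References

[1] P. G. Saffman and G. I. Taylor, Proc. R. Soc. London A **245**, 312 (1958).

[2] S. D. Howison, J. Fluid Mech. **167**, 439 (1986).

[3] S. P. Dawson and M. Mineev-Weinstein, Physica D **73**, 373 (1994).

[4] B. I. Shraiman, Phys. Rev. Lett. **56**, 2028 (1986); D. C. Hong and J. S. Langer, *ibid.* **56**, 2032 (1986); R. Combescot, T. Dombre, V. Hakim, Y. Pomeau, and A. Pumir, *ibid.* **56**, 2036 (1986).

[5] X. Xie and S. Tanveer, Arch. Ration. Mech. Anal. **166**, 219 (2003).

[6] S. Tanveer, Phil. Trans. R. Soc. London A **343**, 155 (1993).

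[7] M. Siegel and S. Tanveer, Phys. Rev. Lett. **76**, 419 (1996); M. Siegel, S. Tanveer, and W.-S. Dai, J. Fluid Mech. **323**, 201 (1996).

[8] H. D. Ceniceros and T. Y. Hou, J. Fluid Mech. **409**, 251 (2000).

[9] P. T. Flynn and H. Q. Nguyen, *The vanishing surface tension limit of the Muskat problem*, arXiv:2001.10473.

[10] E. Pauné, M. Siegel, and J. Casademunt, Phys. Rev. E **66**, 046205 (2002); arXiv:nlin/0204052.

[11] F. X. Magdaleno and J. Casademunt, Phys. Rev. E **57**, R3707 (1998); arXiv:patt-sol/9707005.

[12] E. Pauné, F. X. Magdaleno, and J. Casademunt, Phys. Rev. E **65**, 056213 (2002); arXiv:nlin/0107009.

[13] S. Richardson, J. Fluid Mech. **56**, 609 (1972).

[14] L. P. Kadanoff, Phys. Rev. Lett. **65**, 2986 (1990); P. Constantin and L. P. Kadanoff, Physica D **47**, 450 (1991); S. D. Howison, Eur. J. Appl. Math. **3**, 209 (1992).

[15] P. Constantin and M. Pugh, Nonlinearity **6**, 393 (1993).

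[16] R. Hirota, J. Phys. Soc. Jpn. **33**, 1456 (1972).

[17] J. Duchon and R. Robert, Ann. Inst. H. Poincaré Anal. Non Linéaire **1**, 361 (1984); J. Escher and G. Simonett, Adv. Differential Equations **2**, 619 (1997).

[18] M. Reissig and L. von Wolfersdorf, Ark. Mat. **31**, 101 (1993).

[19] S. Kawamoto, J. Phys. Soc. Jpn. **54**, 2055 (1985).

[20] M. Sakai, *Quadrature Domains*, Lecture Notes in Mathematics 934 (Springer, Berlin, 1982).
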